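\documentclass[11pt,a4paper]{article}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[teo]{Remark}
\newtheorem{exam}[teo]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\vp}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{\textbf{Convergence of greedy matching\\ on diffeomorphism groups}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Greedy matching is the right-invariant Sobolev gradient flow for image registration with no penalty term. We prove that it converges to a diffeomorphism which matches the images exactly, provided that the target is a Morse function, the images have the same critical values, the initial mismatch is small, and the order of the metric is at least half the dimension. The rate is algebraic, and its sharp exponent is given by an eigenvalue problem at the critical points of the target. If the critical values differ, the flow does not converge, but early stopping gives an approximate match with uniformly bounded distortion. We also prove local convergence of the flow regularized by the push-forward metric.

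\medskip
\noindent\textbf{AMS 2020:} 58D05 (primary); 35B40, 68U10 (secondary)
\end{abstract}

\section{Introduction}

In shape analysis, two objects are compared through the deformations that carry one to the other. In computational anatomy the objects are often gray-scale images, and the task of \emph{registration} is to find a diffeomorphism $\vp$ such that the deformed template $I_0\circ\vp^{-1}$ agrees with a target $I_1$ (cf.~\cite{Yo}). The large deformation method LDDMM does this by optimizing over whole paths of diffeomorphisms \cite{BMTY}. A much cheaper alternative is steepest descent on the group. We study whether steepest descent converges.

Let $(M,g)$ be a closed, connected, oriented Riemannian manifold of dimension $n\ge2$. The images $I_0,I_1$ and the initial diffeomorphism $\vp_0$ are always smooth. For $s>1+n/2$, let $\cD^s(M)$ be the group of diffeomorphisms of Sobolev class $H^s$. Put $I=I_0\circ\vp^{-1}$ and $h=\vp_*g$, and consider the energy
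\[
 E(\vp)=\tfrac12\|I-I_1\|_{L^2}^2+\tfrac\sigma2\|h-g\|_{L^2}^2,\qquad \sigma\ge0 .
\]
The inertia operator $A=(1-\alpha\Delta)^k$, with $\alpha>0$ and an integer $k\ge1$, defines a right-invariant metric. The gradient flow of $E$ is
\begin{equation}\label{eq:flow}
 \dot\vp=v\circ\vp,\qquad
 \ip{Av}{w}=\ip{I-I_1}{\cL_wI}+\sigma\ip{h-g}{\cL_wh}
\end{equation}
for all vector fields $w$, where the brackets denote the $L^2$ pairing and $\cL$ is the Lie derivative.

For $\sigma=0$ the second equation reads $Av=(I-I_1)\nabla I$. This is \emph{greedy matching}. It goes back to Christensen, Rabbitt and Miller \cite{CRM} and to Trouv\'e \cite{Tr}, and it is closely related to the demons algorithm \cite{Th}. Since its energy gives no control of $\vp$, greedy matching is commonly regarded as ill-posed. For this reason Balehowsky, Karlsson and Modin \cite{BKM} introduced the term with $\sigma>0$. They proved that \eqref{eq:flow} is locally well posed, and globally well posed for large $k$. Their theorem does not address the limit $t\to\infty$. Convergence to an exact match is known for a multiscale sequence of LDDMM minimization problems \cite{MNR}, but we know of no earlier convergence theorem for \eqref{eq:flow}, with or without regularization.

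Greedy matching is a continuous Landweber method for a nonlinear ill-posed equation. The standard convergence theory for such methods assumes a tangential cone condition \cite{HNS}. That condition fails here, because a displacement tangent to a curved level set changes the image to second order but not to first order. The closest nonlinear results concern the porous media and Stokes--transport equations near a stratified state \cite{El,DGL,Pa}, and kernel gradient flows of densities near a positive target \cite{CCCF1,CCCF2}. From these works we take the strategy of interpolating between a decaying low norm and a controlled high norm. They use a lower bound on the gradient of the background state, or on the target density. An image on a closed manifold, however, always has critical points, and at those points the restoring force degenerates.

The critical points turn out to decide both whether the flow converges and how fast. Suppose that $I_1$ is a Morse function, as a generic image is, and let $Z$ be its critical set. For $z\in Z$ with Hessian $\sH$, define a weight $\varpi(\omega)=|\sH\omega|^{-2k}$ on the unit sphere of $T_zM$, and let
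\begin{equation}\label{eq:mu}
 \mu(z)=\min\Big\{\int_{S^{n-1}}|\nabla\Phi|^2\varpi\ :\ \int_{S^{n-1}}\Phi^2\varpi=1,\ \int_{S^{n-1}}\Phi\,\varpi=0\Big\}.
\end{equation}
For $k\ge n/2$ put
\[
 \kappa=k+1-\frac n2,\qquad \theta_*=\min_{z\in Z}\sqrt{\kappa^2+\mu(z)},\qquad
 s_*=k+\theta_*,\qquad \beta_*=\frac{s_*+1}{2k+2}.
\]
The weight is even, so testing \eqref{eq:mu} with the coordinate functions gives $0<\mu(z)\le n-1$. Hence
\begin{equation}\label{eq:range}
 1\le\kappa<\theta_*<k+1,\qquad s_*>k+1\ge 1+\tfrac n2,\qquad \tfrac12<\beta_*<1 .
\end{equation}
Finally, let $\delta$ be the Hausdorff distance between the sets of critical values of $I_0$ and $I_1$. It does not change when $I_0$ is deformed, and it vanishes if an exact match exists. The following is our main theorem.

\begin{teo}\label{teo:main}
Let $\sigma=0$, $k\ge n/2$ and $R>k+3$, and let $I_1$ be a Morse function. There are $\ep_0,C>0$, independent of $I_0$ and $\vp_0$, such that the following holds whenever
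\[
 \ep\coloneqq\|I_0\circ\vp_0^{-1}-I_1\|_{H^R}\le\ep_0 .
\]
\begin{enumerate}
\item If $\delta=0$, the solution of \eqref{eq:flow} is global and $\int_0^\infty\|v\|_{C^1}\,dt\le C\ep$. There is a diffeomorphism $\vp_\infty$ with $I_0\circ\vp_\infty^{-1}=I_1$ such that, for every $s\in(1+n/2,s_*)$, we have $\vp(t)\to\vp_\infty$ in $\cD^s(M)$ and $I(t)\to I_1$ in $H^{s+1}$. Moreover,
\[
 \|I(t)-I_1\|_{L^2}=O(t^{-\beta})\qquad\text{for every }\beta<\beta_* .
\]
\item If $\delta>0$, the flow has no limit as $t\to\infty$ in the group of $C^1$ diffeomorphisms. It does, however, exist up to a time $t_\delta\le(\ep/\delta)^2$ for which
\[
 \|I(t_\delta)-I_1\|_{L^2}\le C\delta,\qquad \int_0^{t_\delta}\|v\|_{C^1}\,dt\le C\ep .
\]
\end{enumerate}
\end{teo}

Thus, near the target, greedy matching finds an exact match whenever there is one. The rate cannot be improved, although the data are smooth.

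\begin{teo}\label{teo:sharp}
Let $\sigma$, $k$ and $I_1$ be as in Theorem~\ref{teo:main}. There is a nonzero distributional vector field $F_*$ with the following property. Let $X$ be a smooth vector field with $\ip{F_*}{X}\ne0$, let $\psi_\tau$ be its flow, and suppose that $I_0\circ\vp_0^{-1}=I_1\circ\psi_\tau$. If $\tau\neq0$ is sufficiently small, then
\[
 \lim_{t\to\infty}\frac{\log\|I(t)-I_1\|_{L^2}}{\log t}=-\beta_*,
\]
and $\|I(t)\|_{H^{s+1}}\to\infty$ for every $s>s_*$.
\end{teo}

\begin{exam}
For the height function on the round sphere, or for $\sum_i\cos x_i$ on the flat torus, the weights are constant and $\mu=n-1$. Then $\beta_*=\frac12+\frac{\sqrt2}{4}$ if $(n,k)=(2,1)$, and $\beta_*=\frac12+\frac{\sqrt{17}}{12}$ if $(n,k)=(3,2)$.
\end{exam}

For data of arbitrary size we obtain an alternative.

\begin{cor}\label{cor:alt}
Let $\sigma$, $k$, $R$ and $I_1$ be as in Theorem~\ref{teo:main}. Let $I_0$ be nonconstant, let $\vp_0$ be arbitrary, and let $T_*$ be the maximal existence time. Either $\|I(t)\|_{H^R}\to\infty$ as $t\to T_*$, or the flow is global and converges to an exact match, in the spaces and at the rate given in Theorem~\ref{teo:main}.
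\end{cor}

For the regularized flow of \cite{BKM}, no condition on $k$ or on the critical points is needed.

\begin{teo}\label{teo:reg}
Let $\sigma>0$ and $k\ge1$, let $R\ge k$ with $R>2+n/2$, and let $I_1$ be any smooth function. There is $\ep_0>0$ such that, if
\[
 \|I_0\circ\vp_0^{-1}-I_1\|_{H^R}+\|(\vp_0)_*g-g\|_{H^R}\le\ep_0,
\]
then the solution of \eqref{eq:flow} is global and converges in $\cD^R(M)$ to a critical point of $E$. If $(M,g)$ has no nonzero Killing field and $\vp_0=\mathrm{id}$, the same conclusion holds for every pair $I_0,I_1$ once $\sigma$ is large enough.
\end{teo}

\begin{rem}
Some restriction on the initial mismatch is necessary in Theorem~\ref{teo:main}. On the round sphere, take the height function $I_1$, its rotated copy $I_0=-I_1$, and $\vp_0=\mathrm{id}$. By symmetry the flow fixes the poles, so it cannot converge to a match. We do not treat $k<n/2$. In dimensions two and three this leaves out only $(n,k)=(3,1)$. There the formula gives $s_*\le5/2$, so the interval $(1+n/2,s_*)$ is empty.
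\end{rem}

The proof of Theorem~\ref{teo:main} rests on a decay estimate for the linearized flow $\dot u=-Lu$. Here
\[
 b=\nabla I_1,\qquad Bw=g(b,w),\qquad K=A^{-1},\qquad Lp=BK(pb).
\]
Up to sign, $B$ is the infinitesimal action on the target and its adjoint $p\mapsto pb$ is the momentum map. The operator $L$ is nonnegative and compact on $L^2$, so it has no spectral gap. We write
\[
 m=2k+2,\qquad \la=\la(t)=(1+t)^{1/m}.
\]

\begin{prop}\label{prop:decay}
Let $k\ge n/2$ and let $I_1$ be a Morse function. For $k\le s<s_*$,
\[
 \|e^{-tL}Bw\|_{L^2}\le C_s\,\la(t)^{-s-1}\|w\|_{H^s},\qquad t\ge0 .
\]
\end{prop}

Near a critical point, the Fourier transform turns $L$ into a second-order elliptic operator with a conical end at infinite frequency. The eigenvalue problem on the cross-section of this cone is \eqref{eq:mu}. It determines the regularity as in Kondrat'ev's theory of conical points \cite{Ko}, and we exploit it through a weighted estimate of Agmon type \cite{Ag}. In physical space, the slowest part of the mismatch lives at distance $1/\la$ from $Z$. A related obstruction to decay, caused by boundary layers, was found in \cite{DGL}.

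Section~\ref{sec:setting} collects the Sobolev background. Section~\ref{sec:linear} treats the linearized flow. In Section~\ref{sec:greedy} a series of lemmata leads to Theorems~\ref{teo:main} and~\ref{teo:sharp} and Corollary~\ref{cor:alt}. Theorem~\ref{teo:reg} is proved in Section~\ref{sec:reg}.

\section{Sobolev setting for the flow}\label{sec:setting}

\subsection{Norms and standard estimates}

On each tensor bundle let $\Lambda=(1-\alpha\Delta)^{1/2}$ and $\|f\|_s=\|\Lambda^sf\|_{L^2}$, with inner product $\ip{\cdot}{\cdot}_s$. We write $\|f\|_\infty$ for the supremum norm. Since $\Lambda$ has scalar principal symbol, $\Lambda^sP-P\Lambda^s$ has order $s+d-1$ when $P$ has order $d$. We use the log-convexity of $s\mapsto\|f\|_s$ and the following standard inequalities (cf.~\cite{Ta2}):
\begin{align}
 \|\nabla^jf\|_\infty&\lesssim\|f\|_0^{1-\vartheta}\|f\|_r^\vartheta, && \vartheta=(j+n/2)/r\in(0,1),\label{eq:agmon}\\
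 \|f_1f_2\|_a&\lesssim\|f_1\|_\infty\|f_2\|_a+\|f_1\|_a\|f_2\|_\infty, && a\ge0,\label{eq:tame}\\
 \|f_1f_2\|_a&\lesssim\|f_1\|_0\|f_2\|_c, && a\le0\le c,\quad c-a>n/2 .\label{eq:neg}
\end{align}
For a tensor field $U$ and $r>1+n/2$, the Kato--Ponce commutator estimate \cite[\S3.6]{Ta2} gives
\begin{equation}\label{eq:KP}
 |\ip{\cL_vU}{U}_r|\lesssim\big(\|v\|_{C^1}\|U\|_r+\|v\|_r\|\nabla U\|_\infty+\|v\|_{r+1}\|U\|_\infty\big)\|U\|_r .
\end{equation}
The third term is absent if $U$ is a function.

For $0<\ell\le1$ let $S_\ell=\psi(\ell\Lambda)$, where $\psi\in C_c^\infty(\R)$ equals $1$ near $0$. For $c\ge0$, the families $\ell^cS_\ell$ and $\ell^{-c}(1-S_\ell)$ are bounded as pseudodifferential operators of order $-c$ and $c$, respectively \cite[Ch.~XII]{Ta1}. Commuting the second family with the components of $b$, we get
\begin{equation}\label{eq:moll}
 \|S_\ell p\|_{a+c}\lesssim\ell^{-c}\|p\|_a,\qquad
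 \|(p-S_\ell p)b\|_{a-c}\lesssim\ell^c\big(\|pb\|_a+\|p\|_{a-1}\big).
\end{equation}

We also use a theorem of Bruveris and Vialard \cite{BV}: if $s>1+n/2$, the flow of a vector field in $L^1([0,1];H^s)$ is a continuous curve in $\cD^s(M)$. After a change of time variable, it says that for $T\le\infty$,
\begin{equation}\label{eq:BV}
 \int_0^T\|v\|_s\,dt<\infty\quad\Longrightarrow\quad \vp(t)\text{ converges in }\cD^s(M)\text{ as }t\to T .
\end{equation}

\subsection{Continuation of smooth solutions}

Put $q=(I,\sqrt\sigma\,h)$, $q_1=(I_1,\sqrt\sigma\,g)$, $U=q-q_1$ and $\cB v=\cL_vq_1$. Then \eqref{eq:flow} gives
\begin{equation}\label{eq:U}
 \dot U=-\cB v-\cL_vU,\qquad Av=\cB^*U+Q,\qquad \ip Qw=\ip U{\cL_wU}.
\end{equation}
The term $Q$ is bilinear in $U$ and $\nabla U$. So for $r\ge1$,
\begin{equation}\label{eq:vU}
 \|Q\|_{r-1}\lesssim\|U\|_{C^1}\|U\|_r,\qquad
 \|v\|_{r+2k-1}\lesssim(1+\|U\|_{C^1})\|U\|_r .
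\end{equation}

\begin{lem}\label{lem:cont}
The flow \eqref{eq:flow} has a unique maximal smooth solution, defined on an interval $[0,T_*)$. If $R>2+n/2$, then $\frac d{dt}\|U\|_R\lesssim(1+\|U\|_R)^3$, and $\|U\|_R$ is unbounded when $T_*<\infty$.
\end{lem}

\begin{proof}
By \cite[Theorem~1.1]{BKM} there is a unique maximal solution in $\cD^s(M)$ for every large $s$. From \eqref{eq:KP}, \eqref{eq:U} and \eqref{eq:vU} we get
\[
 \tfrac d{dt}\|U\|_r\le C_r(1+\|U\|_R)^2\|U\|_r,\qquad r\ge R .
\]
A bound for $\|U\|_R$ on a finite interval therefore bounds all Sobolev norms of $U$ and $v$. By \eqref{eq:BV} the solution then continues in every $\cD^s(M)$. In particular, the existence time does not depend on $s$.
\end{proof}

\subsection{Division by the gradient of the target}

From here to the end of Section~\ref{sec:greedy}, $I_1$ is a Morse function and $k\ge n/2$. In normal coordinates at a point $z\in M$ we can write
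\begin{equation}\label{eq:G}
 b=Gb_0,\qquad b_0(x)=\begin{cases}\sH x,& z\in Z,\\ b(z),& z\notin Z,\end{cases}
\end{equation}
where $G$ is a smooth matrix function near $0$ and $G(0)$ is the identity.

\begin{lem}\label{lem:div}
Let $s\ge n/2$ and $a>1-n/2$.
\begin{enumerate}
\item There is a linear operator $D$, independent of $s$, such that $BDf=f$ and $\|Df\|_s\lesssim\|f\|_{s+1}$ for all $f\in H^{s+1}$ that vanish on $Z$.
\item If $F\in H^{-s}$ is a distributional limit of fields $p_jb$ with $p_j$ smooth, then $F=pb$ for some $p\in H^{-s-1}$.
\item Every smooth function $p$ satisfies $\|p\|_{a-1}\lesssim\|pb\|_a$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Away from $Z$ use $fb/|b|^2$. Near a critical point write
\[
 f(x)=x\cdot\int_0^1\nabla f(\tau x)\,d\tau,\qquad x=\sH^{-1}G^{-1}b .
\]
The dilation $x\mapsto\tau x$ multiplies the $\dot H^s$ seminorm by $\tau^{s-n/2}\le1$ and the $L^{2n}$ norm by $\tau^{-1/2}$. Since $H^s\subset L^{2n}$, the integrand has local $H^s$ norm $O(\tau^{-1/2}\|f\|_{s+1})$, which is integrable. Patch the local solutions with a partition of unity.

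(2) Choose smooth functions $\chi_z$ equal to $1$ at $z$ and to $0$ on $Z\setminus\{z\}$, and let $\Pi f=f-\sum_zf(z)\chi_z$. By (1), the formula $\ip pf=\ip F{D\Pi f}$ defines $p\in H^{-s-1}$. For smooth $w$ we have $\Pi Bw=Bw$, and so
\[
 \ip{pb}w=\lim_j\ip{p_j}{BDBw}=\lim_j\ip{p_j}{Bw}=\ip Fw .
\]

(3) By a partition of unity and \eqref{eq:G}, it suffices to prove $\|p\|_{a-1}\lesssim\|xp\|_a$ on $\R^n$. With $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$ we have
\[
 \operatorname{div}\big(\xi\langle\xi\rangle^{2a-2}\big)\ge\min(n,n+2a-2)\langle\xi\rangle^{2a-2},
\]
and the constant is positive. Multiply by $|\hat p|^2$, integrate by parts, and apply the Cauchy--Schwarz inequality.
\end{proof}

\section{The linearized flow}\label{sec:linear}

The identity $\ip{Lp}p=\|pb\|_{-k}^2$ says that $L$ is coercive at the level of the energy. The purpose of this section is to shift that statement by $\theta$ derivatives, for any $|\theta|<\theta_*$.

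Fix such a $\theta$. For a parameter $0<\hbar\le1$, define
\[
 \|F\|_\pm=\|(1+\hbar^2\Lambda^2)^{\pm\theta/2}F\|_{-k},\qquad
 \|F\|_\flat=\|(1+\hbar^2\Lambda^2)^{-\theta/2}F\|_{-k-1}.
\]
On $\R^n$ we use the corresponding Fourier weights $\langle\xi\rangle^{-k}\langle\hbar\xi\rangle^{\pm\theta}$ and $\langle\xi\rangle^{-k-1}\langle\hbar\xi\rangle^{-\theta}$. All constants are independent of $\hbar$ until $\hbar$ is fixed at the end of Lemma~\ref{lem:infsup}. Each of these norms is uniformly equivalent either to a norm $\|\cdot\|_a+\hbar^{|\theta|}\|\cdot\|_{a+|\theta|}$ or to the dual of one. So localization to charts and the mapping properties of pseudodifferential operators hold uniformly. On $\R^n$ we also have
\begin{equation}\label{eq:mult}
 \|fF\|_-\le\|f\|_\infty\|F\|_-+C_f\|F\|_\flat,\qquad f\in C_c^\infty(\R^n).
\end{equation}
Indeed, the logarithmic gradient of the weight is $O(\langle\xi\rangle^{-1})$, so Peetre's inequality bounds the commutator of $f$ with the weight by the last term.

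\subsection{The model at a critical point}

Let $b_0$ be as in \eqref{eq:G}, and put $\sH=\mathrm{Id}$ if $z\notin Z$. Let $K_0$ be a Fourier multiplier whose symbol is smooth, real, even, and equal to $|\xi|^{-2k}$ for $|\sH^{-1}\xi|\ge1$.

\begin{lem}\label{lem:model}
For each real Schwartz function $p$ there is a real Schwartz function $p'$ such that $F=pb_0$ and $F'=p'b_0$ satisfy
\[
 \|F'\|_+\le C\|F\|_-,\qquad \ip{K_0F}{F'}\ge c\|F\|_-^2-C\|F\|_\flat^2 .
\]
\end{lem}

\begin{proof}
Write $\xi=\sH\eta$ and $\eta=\varrho\omega$ with $|\omega|=1$. Let $\zeta(\varrho)$ be a smooth cutoff that vanishes for $\varrho\le1$ and equals $1$ for $\varrho\ge2$, and put $\phi(\varrho)=\zeta(\varrho)\langle\hbar\varrho\rangle^{-\theta}$. If $z\notin Z$, the choice $\widehat{p'}=\phi^2\hat p$ proves the lemma.

Let $z\in Z$ and $P(\eta)=\hat p(\sH\eta)$. Then $\hat F(\sH\eta)=i\nabla P(\eta)$. Split $P=P_0(\varrho)+P_\perp$, where $P_0$ is the $\varpi$-weighted mean over the sphere of radius $\varrho$. Define $p'$ by
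\[
 \widehat{p'}(\sH\eta)=P'(\eta)\coloneqq\phi^2P_\perp-\int_\varrho^\infty\phi^2\,\partial_\varrho P_0\,d\varrho .
\]
The function $P'$ is constant near the origin and is a Schwartz function. Since $\varpi$ is even, $p'$ is real. We have
\[
 \nabla P'=\phi^2\nabla P+2\phi\,(\partial_\varrho\phi)P_\perp\,\omega,
 \qquad |\partial_\varrho\phi|\le|\theta|\phi/\varrho\quad\text{for }\varrho\ge2 .
\]
On each sphere, \eqref{eq:mu} bounds the $L^2$ norm of $P_\perp/\varrho$ by a multiple of that of $\nabla P$. This gives $\|F'\|_+\lesssim\|F\|_-$. It also shows that the integrals of $|\nabla P|^2$ and $|P_\perp|^2$ over $\{\varrho\le2\}$ are $O(\|F\|_\flat^2)$.

Let $d\nu=\varrho^{-2k}\varpi\,d\eta=\varrho^{1-2\kappa}\varpi\,d\varrho\,d\omega$ and $W=\phi P_\perp$. Up to a positive constant factor, $\ip{K_0F}{F'}$ equals
\begin{equation}\label{eq:form}
 \operatorname{Re}\int\nabla P\cdot\overline{\nabla P'}\,d\nu
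 =\int\Big(\phi^2|\partial_\varrho P_0|^2+|\nabla W|^2-|\partial_\varrho\phi|^2|P_\perp|^2\Big)d\nu .
\end{equation}
The cross terms vanish because $P_\perp$ has weighted mean zero on every sphere. In the radial variable we use Hardy's inequality
\[
 \int_0^\infty|\partial_\varrho W|^2\varrho^{1-2\kappa}d\varrho\ge\kappa^2\int_0^\infty|W|^2\varrho^{-1-2\kappa}d\varrho,
\]
and in the angular variables we use \eqref{eq:mu}. Together they give
\[
 \int|\nabla W|^2d\nu\ge\theta_*^2\int\varrho^{-2}|W|^2d\nu,
\]
and therefore
\[
 \int|\partial_\varrho\phi|^2|P_\perp|^2d\nu\le\frac{\theta^2}{\theta_*^2}\int|\nabla W|^2d\nu+C\|F\|_\flat^2 .
\]
Since $|\theta|<\theta_*$ and $\phi|\nabla P_\perp|\le|\nabla W|+|\partial_\varrho\phi||P_\perp|$, the expression \eqref{eq:form} is at least $c\int\phi^2|\nabla P|^2d\nu-C\|F\|_\flat^2$. This proves the second inequality.
\end{proof}

\subsection{Decay on the manifold}

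\begin{lem}\label{lem:infsup}
For $|\theta|<\theta_*$ and all smooth $p$,
\[
 \|pb\|_{-k-\theta}\lesssim\sup\big\{\ip{Lp}{p'}:\ p'\in C^\infty(M),\ \|p'b\|_{-k+\theta}\le1\big\}.
\]
\end{lem}

\begin{proof}
Put $F=pb$ and $\cN(p)=\sup\{\ip{Lp}{p'}:\|p'b\|_+\le1\}$. We first show that
\begin{equation}\label{eq:apriori}
 \|F\|_-\lesssim\cN(p)+\|F\|_\flat .
\end{equation}
Fix $z\in M$ and a smooth function $\chi$ supported in the ball of radius $r_0$ about $z$. Apply Lemma~\ref{lem:model} to $\chi p$, and write $F_\chi=\chi pb_0$ and $F'=p'b_0$. In $\ip{Lp}{\chi p'}=\ip{KF}{\chi GF'}$, commute $\chi$ with $K$, and absorb $G$, the metric and the volume density into the operator. The resulting principal symbol equals $\alpha^{-k}|\xi|^{-2k}$ at $x=0$. Taylor's formula for this symbol gives, in terms of Euclidean pairings,
\[
 \ip{Lp}{\chi p'}=\alpha^{-k}\ip{K_0F_\chi}{F'}+\sum_{j=1}^n\ip{K_j(x_jF_\chi)}{F'}+\ip{\mathcal R_\chi F}{F'} .
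\]
Here the $K_j$ have order $-2k$ and do not depend on $\chi$, while $\mathcal R_\chi$ has order $-2k-1$. Apply \eqref{eq:mult} to $x_j$, cut off outside the ball of radius $2r_0$. Lemma~\ref{lem:model} then yields
\[
 c\|F_\chi\|_-^2\le Cr_0\|F_\chi\|_-^2+C_\chi\big(\cN(p)+\|F\|_\flat\big)\|F_\chi\|_-+C_\chi\|F\|_\flat^2,
\]
with $c$ and $C$ independent of $\chi$ and $r_0$. For small $r_0$ the first term on the right is absorbed. Summing over a finite partition of unity proves \eqref{eq:apriori}.

We claim that for some $\hbar$ the last term in \eqref{eq:apriori} can be dropped. Otherwise there are $\hbar_j\to0$ and $F_j=p_jb$ with $\|F_j\|_-=1$ and $\cN(p_j)\to0$, where the norms are formed with $\hbar_j$. The $F_j$ are bounded in $H^{-k-|\theta|}$, so a subsequence converges weakly to some $F$. Fatou's lemma in an eigenbasis of $\Lambda$ gives $F\in H^{-k}$. By \eqref{eq:apriori}, $\|F_j\|_\flat$ is bounded away from zero. The eigenvalues above a level $\Lambda_0$ contribute at most $1/\Lambda_0$ to this norm, so $F\ne0$.

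On the other hand, $\cN(p_j)\to0$ implies $\ip{KF}{p'b}=0$ for every smooth $p'$. By Lemma~\ref{lem:div}(2), $F=pb$ with $p\in H^{-k-1}$. By \eqref{eq:moll} the fields $(S_\ell p)b$ are bounded in $H^{-k}$, so they converge weakly in $H^{-k}$ to $F$ as $\ell\to0$. Hence $\|F\|_{-k}^2=\ip{KF}F=0$, a contradiction.

This proves the claim. For that fixed $\hbar$, the norms $\|\cdot\|_\pm$ are equivalent to $\|\cdot\|_{-k\pm\theta}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:decay}]
Write $s=k+\theta$ and $p=e^{-tL}f$ with $f$ smooth. By duality we must show that
\begin{equation}\label{eq:dual}
 \|pb\|_{-k-\theta}\lesssim\la^{-k-1-\theta}\|f\|_0 .
\end{equation}
The spectral theorem gives $\|Lp\|_0\lesssim\la^{-m}\|f\|_0$ and $\|pb\|_{-k}=\ip{Lp}p^{1/2}\lesssim\la^{-k-1}\|f\|_0$. The second bound is \eqref{eq:dual} for $\theta=0$. By interpolation it remains to treat $\kappa<\theta<\theta_*$.

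Let $\|p'b\|_{\theta-k}\le1$. Since $\theta-k>1-n/2$, Lemma~\ref{lem:div}(3) gives $\|p'\|_{\theta-k-1}\lesssim1$. Take $\ell=1/\la$ in \eqref{eq:moll}, and recall that $\theta<k+1$. Then
\begin{align*}
 \ip{Lp}{p'}&=\ip{Lp}{S_\ell p'}+\ip{K(pb)}{(p'-S_\ell p')b}\\
 &\lesssim\la^{k+1-\theta}\|Lp\|_0+\la^{-\theta}\|pb\|_{-k}\lesssim\la^{-k-1-\theta}\|f\|_0 .
\end{align*}
Now \eqref{eq:dual} follows from Lemma~\ref{lem:infsup}.
\end{proof}

\subsection{A conserved quantity}

The linearized flow conserves the values of $u$ on $Z$. It also has a more singular conserved quantity, and this one limits the rate.

\begin{lem}\label{lem:pstar}
There is a real distribution $p_*$ with $Lp_*=0$ and $p_*b\ne0$, such that $p_*\in H^{-r-1}$ and $p_*b\in H^{-r}$ for every $r>s_*$.
\end{lem}

\begin{proof}
Choose $z\in Z$ with $\kappa^2+\mu(z)=\theta_*^2$, and a minimizer $\Phi$ in \eqref{eq:mu} that is even or odd. If it is odd, multiply it by $i$. Put $d=\kappa+\theta_*$. Since $d(d-2\kappa)=\mu(z)$, separation of variables gives
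\begin{equation}\label{eq:harm}
 \operatorname{div}_\eta\big(|\sH\eta|^{-2k}\nabla_\eta(\varrho^d\Phi)\big)=0\qquad\text{for }\eta\ne0 .
\end{equation}
Take the real distribution whose Fourier transform at $\xi=\sH\eta$ is $\zeta(\varrho)\varrho^d\Phi(\omega)$. Multiply it by a cutoff equal to $1$ near $z$, and call the result $p_0$.

We use the calculus of distributions conormal to a point \cite[\S18.2]{Ho}. These are smooth away from $z$, and their localized Fourier transforms are classical symbols. A classical pseudodifferential operator preserves this class and multiplies the leading term by its principal symbol at $z$. Multiplication by $x_j$ acts as $i\partial_{\xi_j}$. A symbol of degree $d'$ with nonzero leading term gives an element of $H^a$ exactly when $a<-d'-n/2$.

Since $d+n/2=s_*+1$, we have $p_0\in H^{-r-1}$ and $p_0b\in H^{-r}$ exactly when $r>s_*$. The symbol of $Lp_0$ has degree at most $d-m$, and its term of that degree vanishes by \eqref{eq:harm}. So $Lp_0\in H^a$ for $a<k+2-\theta_*$.

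Fix $\theta$ with $\max(\kappa,\theta_*-1)<\theta<\theta_*$, and let $\mathcal H$ be the closure of $\{pb:p\in C^\infty(M)\}$ in $H^{-k-\theta}$. By Lemma~\ref{lem:div}(3), and by Lemma~\ref{lem:infsup} with $-\theta$ in place of $\theta$,
\[
 |\ip{Lp_0}{p'}|\le\|Lp_0\|_{k+1-\theta}\|p'\|_{\theta-k-1}\lesssim\|p'b\|_{\theta-k}\lesssim\|K(p'b)\|_{\mathcal H^*}
\]
for all smooth $p'$. The Hahn--Banach theorem gives $F_1\in\mathcal H$ such that $\ip{F_1}{K(p'b)}=\ip{Lp_0}{p'}$ for all such $p'$. By Lemma~\ref{lem:div}(2), $F_1=p_1b$ with $p_1\in H^{-k-1-\theta}$. Then $p_*=p_0-p_1$ satisfies $Lp_*=0$ and has the stated regularity. Finally, $p_*b\ne0$ because $p_0b\notin H^{-k-\theta}$.
\end{proof}

\section{Convergence of greedy matching}\label{sec:greedy}

In this section $\sigma=0$. With $u=I-I_1$ and $N=v\cdot\nabla u$, the flow satisfies
\begin{equation}\label{eq:u}
 \dot u=-Bv-N,\qquad Av=ub+\tfrac12\nabla(u^2),\qquad \tfrac12\tfrac d{dt}\|u\|_0^2=-\|v\|_k^2 .
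\end{equation}
By \eqref{eq:range} we can choose
\[
 k+1<s<s_*,\qquad \gamma\coloneqq s-k-1>0,\qquad R\ge s+2 .
\]
For a smooth solution on $[0,T]$, let $Y=Y_{s,R}(T)$ be the least number such that
\begin{equation}\label{eq:Y}
 \|u(t)\|_0\le Y\la^{-s-1},\qquad
 \|u(t)\|_R^2+\int_0^t\|v\|_{R+k}^2\,d\tau\le Y^2\la^{2(R-s-1)}
\end{equation}
for all $t\le T$. Constants below may depend on the Sobolev indices, but not on $T$ or on the solution.

The letter $J$ denotes a dyadic interval $[2^j-1,2^{j+1}-1]\cap[0,T]$. On $J$ the function $\la$ is constant up to a bounded factor, and $|J|\le\la^m$. In bounds for integrals over $J$, $\la$ stands for any of its values there. We have
\begin{equation}\label{eq:interp}
 \|u\|_r\le Y\la^{r-s-1}\quad(0\le r\le R),\qquad
 \int_J\|v\|_r\,dt\lesssim Y\la^{r-s}\quad(k\le r\le R+k).
\end{equation}
For $v$, the case $r=k$ follows from the energy identity in \eqref{eq:u} and the case $r=R+k$ from \eqref{eq:Y}, both by the Cauchy--Schwarz inequality. The other cases follow by interpolation. Since $k\ge n/2$, inequality \eqref{eq:agmon} and the embedding $H^{k+\gamma/2}\subset C^0$ give
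\begin{equation}\label{eq:sup}
\begin{gathered}
 \|u\|_\infty\lesssim Y\la^{-2-\gamma},\qquad
 \|\nabla u\|_\infty\lesssim Y\la^{n/2-s}\le Y\la^{-1-\gamma},\qquad \|u\|_{C^2}\lesssim Y,\\
 \int_J\big(\la\|v\|_\infty+\|v\|_{C^1}\big)dt\lesssim Y\la^{-\gamma/2}.
\end{gathered}
\end{equation}

\subsection{The mismatch at the critical points}

Proposition~\ref{prop:decay} applies only to functions that vanish on $Z$. The function $u$ need not vanish there, since the critical points of $I$ move. The conservation of critical values shows that this effect is quadratic.

\begin{lem}\label{lem:crit}
There is $c_0>0$ such that, whenever $\|u\|_{C^2}\le c_0$,
\[
 \delta\lesssim\|u\|_{C^2},\qquad |u(z)|\le\delta+C|\nabla u(z)|^2\quad(z\in Z).
\]
\end{lem}

\begin{proof}
For small $c_0$, the function $I=I_1+u$ has exactly one critical point $z'$ near each $z\in Z$, and no others. Moreover $\operatorname{dist}(z,z')\lesssim|\nabla I(z)|=|\nabla u(z)|$, so $|I(z)-I(z')|\lesssim|\nabla u(z)|^2$. The critical value of $I_1$ nearest to $I(z')$ is $I_1(z)$, and $I$ has the same critical values as $I_0$. Hence $\delta=\max_z|I(z')-I_1(z)|$, and both bounds follow.
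\end{proof}

We remove the values on $Z$ with bumps of width $1/\la$. Choose $\chi\in C_c^\infty(\R^n)$ with small support, $\chi(0)=1$, and $\hat\chi(\xi)=O(|\xi|^{2k})$ at the origin. For example, apply the $k$th power of the Euclidean Laplacian to a suitable bump. In normal coordinates at $z\in Z$, put $\chi_z(t,x)=\chi(\la(t)x)$. These functions have disjoint supports, and $\dot\chi_z$ vanishes on $Z$. For $a\ge0$ and $r\ge k+1$, scaling and \eqref{eq:G} give
\begin{equation}\label{eq:bump}
 \|\chi_z\|_a\lesssim\la^{a-n/2},\qquad
 \|\chi_zb\|_{r-2k}+\|\dot\chi_z\|_{r+1}\lesssim\la^{r+1-n/2-m}.
\end{equation}
When $r<2k$, the condition on $\hat\chi$ is used to ensure that $x\chi\in\dot H^{r-2k}$.

Let $\Pi_tf=f-\sum_zf(z)\chi_z(t,\cdot)$ and $\tilde u=\Pi_tu$. Since $b(z)=0$, we have $\dot u(z)=-N(z)$. Thus \eqref{eq:u} becomes
\begin{equation}\label{eq:tilde}
\begin{gathered}
 \partial_t\tilde u+L\tilde u=-\Pi_tN-Bw,\\
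 w=\tfrac12K\nabla(u^2)+\sum_{z\in Z}u(z)\big(K(\chi_zb)+D\dot\chi_z\big).
\end{gathered}
\end{equation}

\begin{lem}\label{lem:source}
Suppose that $\|u\|_{C^2}\le c_0$ on $[0,T]$, and let $s\le r\le R-2$ and $a\ge0$. Then
\begin{align}
 \|u-\tilde u\|_a&\lesssim Y^2\la^{a-s-1-\gamma}+\delta\la^{a-n/2},\label{eq:s1}\\
 \|w\|_r&\lesssim Y^2\la^{r-s-m-\gamma/2}+\delta\la^{r+1-n/2-m},\label{eq:s2}\\
 \int_J\big(\|\Pi_tN\|_{r+1}+\la^{r+1}\|\Pi_tN\|_0\big)dt&\lesssim Y^2\la^{r-s-\gamma/2}.\label{eq:s3}
\end{align}
\end{lem}

\begin{proof}
Lemma~\ref{lem:crit} and \eqref{eq:sup} give $|u(z)|\lesssim\delta+Y^2\la^{n/2-s-1-\gamma}$. With \eqref{eq:bump} and Lemma~\ref{lem:div}(1), this proves \eqref{eq:s1} and bounds the sum in $w$ as required.

The first term of $w$ has $H^r$ norm $O(\|u^2\|_{a'})$, where $a'=r+1-2k>2-k$. If $a'\ge0$, then \eqref{eq:tame} gives
\[
 \|u^2\|_{a'}\lesssim\|u\|_\infty\|u\|_{a'}\lesssim Y^2\la^{r-s-m-\gamma}.
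\]
If $a'<0$, then \eqref{eq:neg} and the identity $s+1+k=m+\gamma$ give
\[
 \|u^2\|_{a'}\lesssim\|u\|_0\|u\|_{a'+k+\gamma/2}\lesssim Y^2\la^{r-s-m-\gamma/2}.
\]
This proves \eqref{eq:s2}.

By \eqref{eq:agmon}, $\la^{r+1-n/2}\|N\|_\infty\lesssim\|N\|_{r+1}+\la^{r+1}\|N\|_0$. So by \eqref{eq:bump} it suffices to prove \eqref{eq:s3} with $N$ in place of $\Pi_tN$. Now \eqref{eq:tame} gives
\begin{align*}
 \|N\|_{r+1}+\la^{r+1}\|N\|_0
 &\lesssim\|v\|_\infty\big(\|u\|_{r+2}+\la^{r+1}\|u\|_1\big)+\|v\|_{r+1}\|\nabla u\|_\infty\\
 &\lesssim Y\la^{r-s+1}\|v\|_\infty+Y\la^{-1-\gamma}\|v\|_{r+1}.
\end{align*}
Integrate over $J$ and use \eqref{eq:interp} and \eqref{eq:sup}.
\end{proof}

\subsection{Low and high norms}

\begin{lem}\label{lem:low}
In the setting of Lemma~\ref{lem:source}, suppose also that $r\le s+\gamma/4$ and $r<s_*$. Then
\[
 \|u(t)\|_0\lesssim\big(\|u(0)\|_R+Y^2\big)\la^{-r-1}+\delta\la^{-n/2},\qquad t\le T .
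\]
\end{lem}

\begin{proof}
By Proposition~\ref{prop:decay} and Lemma~\ref{lem:div}(1),
\begin{equation}\label{eq:vanish}
 \|e^{-tL}f\|_0\lesssim\la(t)^{-r-1}\|f\|_{r+1}\qquad\text{if $f$ vanishes on $Z$.}
\end{equation}
Apply Duhamel's formula to \eqref{eq:tilde}. The initial term is bounded by \eqref{eq:vanish}. For the source $\Pi_\tau N(\tau)$, use \eqref{eq:vanish} when $\tau\le t/2$, and use that $e^{-(t-\tau)L}$ is a contraction of $L^2$ when $\tau\ge t/2$. The right side of \eqref{eq:s3} is summable over the dyadic intervals, so this source contributes $O(Y^2\la(t)^{-r-1})$.

Put $\beta=(r+1)/m$, so that $n/(2m)<\beta<1$. By Proposition~\ref{prop:decay} and \eqref{eq:s2}, the contribution of $Bw$ is at most a multiple of
\[
 \int_0^t(1+t-\tau)^{-\beta}\Big(Y^2(1+\tau)^{-1-\frac\gamma{4m}}+\delta(1+\tau)^{-1+\beta-\frac n{2m}}\Big)d\tau
 \lesssim Y^2\la^{-r-1}+\delta\la^{-n/2}.
\]
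This bounds $\tilde u$, and \eqref{eq:s1} bounds $u-\tilde u$.
\end{proof}

The term $N$ loses a derivative in Duhamel's formula. We recover it by an energy estimate. Define
\[
 \Theta(t)=\|v\|_{C^1}+\la^{-2k}\|\nabla u\|_\infty^2+\la^{2-2k}\|u\|_\infty^2 .
\]

\begin{lem}\label{lem:high}
Suppose that $\int_0^T\Theta\,dt\le1$ and that $\|u\|_0\le Y_0\la^{-s-1}$ on $[0,T]$. Then, for every $R\ge s+2$,
\[
 Y_{s,R}(T)\lesssim Y_0+\|u(0)\|_R .
\]
\end{lem}

\begin{proof}
We have $\frac12\frac d{dt}\|u\|_R^2=-\ip v{b\Lambda^{2R}u}-\ip Nu_R$. The operator $u\mapsto b\Lambda^{2R}u-\Lambda^{2R}(ub)$ has order $2R-1$, and $ub=Av-\frac12\nabla(u^2)$. Therefore
\[
 \ip v{b\Lambda^{2R}u}\ge\|v\|_{R+k}^2-C\|v\|_{R+k}\big(\|u\|_{R-k-1}+\|u^2\|_{R-k+1}\big).
\]
With \eqref{eq:tame} and \eqref{eq:KP} this gives
\begin{multline*}
 \tfrac d{dt}\|u\|_R^2+\|v\|_{R+k}^2\lesssim\|u\|_{R-k-1}^2+\|u\|_\infty^2\|u\|_{R-k+1}^2\\
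 +\|v\|_{C^1}\|u\|_R^2+\|\nabla u\|_\infty\|v\|_R\|u\|_R .
\end{multline*}
For any $c>0$, interpolation and Young's inequality yield
\begin{align*}
 \|u\|_{R-k-1}&\le\la^{-k-1}\big(c\|u\|_R+C_c\la^R\|u\|_0\big),\\
 \|u\|_{R-k+1}&\le\la^{1-k}\big(\|u\|_R+\la^R\|u\|_0\big),\\
 \|v\|_R&\le\la^{-k}\big(\|v\|_{R+k}+\la^R\|v\|_k\big).
\end{align*}
Since $\dot\la/\la=\la^{-m}/m$, a small choice of $c$ leads to
\begin{gather*}
 \tfrac d{dt}\|u\|_R^2+\tfrac12\|v\|_{R+k}^2\le\big(\dot\la/\la+C\Theta\big)\|u\|_R^2+C\Psi,\\
 \Psi=\la^{2R}\big((\la^{-m}+\Theta)\|u\|_0^2+\|v\|_k^2\big).
\end{gather*}
The hypotheses and the energy identity give $\int_J\Psi\,dt\lesssim Y_0^2\la^{2(R-s-1)}$. Since $2(R-s-1)>1$, Gr\"onwall's lemma and summation over $J$ show that
\begin{align*}
 \|u(t)\|_R^2+\int_0^t\|v\|_{R+k}^2\,d\tau
 &\lesssim\la(t)\Big(\|u(0)\|_R^2+\int_0^t\frac{\Psi}{\la}\,d\tau\Big)\\
 &\lesssim\big(\|u(0)\|_R^2+Y_0^2\big)\la(t)^{2(R-s-1)}.\qedhere
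\end{align*}
\end{proof}

\begin{lem}\label{lem:boot}
If $\ep=\|u(0)\|_R$ is small enough and $\delta\la(T)^{s+1}\le\ep$, then the solution exists on $[0,T]$, and
\[
 Y_{s,R}(T)\lesssim\ep,\qquad \sup_{[0,T]}\|u\|_{C^2}\le c_0,\qquad \int_0^T\Theta\,dt\le C\ep\le1 .
\]
\end{lem}

\begin{proof}
Consider $Y=Y_{s,R}(T')$ for $T'\le T$ with $T'<T_*$. It is continuous in $T'$ and equals $\ep$ at $T'=0$. By \eqref{eq:sup}, $\|u\|_{C^2}\lesssim Y$ and $\int_0^{T'}\Theta\,dt\lesssim Y+Y^2$. So Lemma~\ref{lem:low}, with $r=s$, and Lemma~\ref{lem:high} apply as long as $Y$ is below a fixed constant. Since $\delta\le\ep\la^{-s-1}$ on $[0,T]$, they give $Y\le C(\ep+Y^2)$, where we may take $C\ge1$. For small $\ep$, continuity yields $Y\le2C\ep$. Then $T<T_*$ by Lemma~\ref{lem:cont}.
\end{proof}

\subsection{Convergence and its rate}

We need one more observation: greedy matching has no spurious equilibria.

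\begin{lem}\label{lem:equil}
If $I\in C^1(M)$ is nonconstant and $(I-I_1)\nabla I=0$, then $I=I_1$.
\end{lem}

\begin{proof}
On the nonempty open set $V=\{\nabla I\ne0\}$ we have $I=I_1$. Hence $\nabla I=b$ on the closure of $V$, so $V$ is a relatively closed subset of $M\setminus Z$. Since $n\ge2$, the set $M\setminus Z$ is connected and dense. So $V=M\setminus Z$ and $I=I_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:main}]
Choose $s_0\in(k+1,s_*)$ with $s_0\le R-2$.

Let $\delta=0$. Lemma~\ref{lem:boot} with $s=s_0$ applies for every $T$. So the solution is global, $\|u\|_{C^2}\le c_0$, and $\int_0^\infty\Theta\,dt\le C\ep\le1$. This includes the bound for $\|v\|_{C^1}$.

Let $\mathcal S$ be the set of $s\in(k+1,s_*)$ for which $\la^{s+1}\|u\|_0$ is bounded on $[0,\infty)$. It contains $s_0$. If $s\in\mathcal S$, then Lemma~\ref{lem:high} and the smoothness of $u(0)$ give
\begin{equation}\label{eq:all}
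 \sup_TY_{s,R'}(T)<\infty\qquad\text{for every }R'\ge s+2 .
\end{equation}
Lemma~\ref{lem:low} does not require $Y$ to be small. It therefore shows that $\mathcal S$ contains every $r<s_*$ with $s\le r\le s+(s-k-1)/4$. By iteration, \eqref{eq:all} holds for all $s\in(k+1,s_*)$.

The assertions about $I(t)$ now follow from \eqref{eq:interp}. The same estimate gives $\int_0^\infty\|v\|_r\,dt<\infty$ for every $r<s_*$. By \eqref{eq:BV}, $\vp(t)$ converges in $\cD^r(M)$ for $1+n/2<r<s_*$. Passing to the limit in $I(t)\circ\vp(t)=I_0$ shows that $\vp_\infty$ is an exact match.

Let $\delta>0$. If $\delta\ge\ep$, take $t_\delta=0$. Otherwise define $t_\delta$ by $\delta\la(t_\delta)^{s_0+1}=\ep$. Then $t_\delta\le(\ep/\delta)^2$ because $m<2(s_0+1)$, and Lemma~\ref{lem:boot} gives both stated bounds.

Finally, suppose that $\vp(t)$ converges in $C^1$ to a diffeomorphism as $t\to\infty$. Then $I(t)$ converges in $C^1$ to a function $I_\infty$ with the same critical values as $I_0$. This function is nonconstant if $\ep_0$ is small. The field $Av$ converges uniformly to $(I_\infty-I_1)\nabla I_\infty$, which vanishes because $\int_0^\infty\|v\|_k^2\,dt<\infty$. Lemma~\ref{lem:equil} gives $I_\infty=I_1$, which contradicts $\delta>0$.
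\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:sharp}]
Let $F_*=p_*b$, with $p_*$ from Lemma~\ref{lem:pstar}. Choose $k+1<s<s_*<r$ with $r\le s+\gamma/4$, and put $R=r+2$. For the given data, $\delta=0$ and $u(0)=\tau BX+O(\tau^2)$ in $H^R$. For small $\tau$, Lemma~\ref{lem:boot} gives $Y_{s,R}(T)\lesssim|\tau|$ for all $T$. Since $Lp_*=0$, equation \eqref{eq:tilde} implies
\[
 \tfrac d{dt}\ip{p_*}{\tilde u}=-\ip{p_*}{\Pi_tN}-\ip{F_*}w .
\]
By \eqref{eq:s2} and \eqref{eq:s3}, the right side has norm $O(\tau^2)$ in $L^1(0,\infty)$. By \eqref{eq:s1}, $\|u-\tilde u\|_{r+1}=O(\tau^2)$. Hence, uniformly in $t$,
\[
 \ip{p_*}{u(t)}=\tau\ip{F_*}X+O(\tau^2).
\]
Fix $\tau\ne0$ so small that this stays away from zero and Theorem~\ref{teo:main} applies. The regularity of $p_*$ gives
\begin{equation}\label{eq:lower}
 \inf_{t\ge0}\|u(t)\|_{r'+1}>0\qquad\text{for every }r'>s_* .
\end{equation}
Let $k+1<s'<s_*<r'\le r$. Interpolate $\|u\|_{r'+1}$ between $\|u\|_0$ and $\|u\|_R$. Since $\|u\|_R\lesssim\la^{R-s'-1}$ by \eqref{eq:all}, we obtain
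\[
 \|u(t)\|_0\ge c\,\la^{-(r'+1)(R-s'-1)/(R-r'-1)},
\]
where $c>0$ depends on the solution and on $s',r'$. The exponent tends to $-(s_*+1)$ as $s',r'\to s_*$. Together with Theorem~\ref{teo:main}, this gives the stated limit. Finally, \eqref{eq:lower} and $\|u\|_0\to0$ imply by interpolation that $\|u\|_{a+1}\to\infty$ for every $a>s_*$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:alt}]
Suppose that $\|u(t_j)\|_R$ is bounded along a sequence $t_j\to T_*$. By Lemma~\ref{lem:cont}, the solution exists on intervals $[t_j,t_j+\tau_0]$ of fixed length and is uniformly bounded in $H^R$ on them. In particular $T_*=\infty$. Since $\int_0^\infty\|v\|_k^2\,dt<\infty$, these intervals contain times $t_j'$ with $\|v(t_j')\|_k\to0$.

Fix $R'\in(k+3,R)$. A subsequence of $I(t_j')$ converges in $H^{R'}$ to a solution $I_\infty$ of $(I_\infty-I_1)\nabla I_\infty=0$. It has the same maximum and minimum as $I_0$, so $I_\infty=I_1$ by Lemma~\ref{lem:equil}. Lemma~\ref{lem:crit} then gives $\delta=0$. Apply Theorem~\ref{teo:main}, with $R'$ in place of $R$, from a sufficiently late time $t_j'$.
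\end{proof}

\section{Convergence of the regularized flow}\label{sec:reg}

For $\sigma>0$ the residual $U$ in \eqref{eq:U} need not tend to zero. On the other hand, $\cB$ now has injective principal symbol, and this lets us prove decay of the velocity directly.

\begin{lem}\label{lem:korn}
Let $\sigma>0$. If $\|U\|_{C^1}$ is small enough, then $\frac d{dt}\|v\|_k^2\le-c\|v\|_1^2$.
\end{lem}

\begin{proof}
Differentiate $\ip{Av}w=\ip U{\cL_wq}$ in time, use $\dot q=-\cL_vq$, and then set $w=v$. This gives
\[
 \tfrac12\tfrac d{dt}\|v\|_k^2=-\|\cL_vq\|_0^2-\ip U{\cL_v\cL_vq}.
\]
After one integration by parts, the last term is $O(\|U\|_{C^1}\|v\|_1^2)$. Also $\|\cL_vq-\cB v\|_0\lesssim\|U\|_{C^1}\|v\|_1$. So it suffices to show that $\|v\|_1\lesssim\|\cB v\|_0$.

Korn's inequality $\|v\|_1\lesssim\|\cL_vg\|_0+\|v\|_0$ and compactness give this bound on every closed complement of $\ker\cB$ in $H^1$. The kernel consists of the Killing fields $X$ that preserve $I_1$. For such $X$ the operator $\cL_X$ is skew-adjoint, so $\ip v{AX}=\ip U{\cL_XU}=0$. Thus $v$ lies in a fixed closed complement of the kernel.
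\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:reg}]
Put $y=\|U\|_R$, $a=\|v\|_k$ and $\ep=y(0)$. By \eqref{eq:vU}, $a_0\coloneqq a(0)\lesssim\ep$. If $a$ vanishes at some time, the solution is stationary. So we assume that $a>0$, and hence that $y>0$.

Let $\ep\le\ep_1$, where $\ep_1$ is a small constant, and work on the maximal interval on which $\int_0^t\|v\|_R\,d\tau\le\ep_1$. By \eqref{eq:KP},
\[
 \tfrac d{dt}\|U\|_{R-1}\lesssim\|v\|_R(1+\|U\|_{R-1}).
\]
Hence $\|U\|_{C^1}\lesssim\|U\|_{R-1}\lesssim\ep_1$, and Lemma~\ref{lem:korn} applies.

Let $\Gamma=-\dot a/a$ and $\nu=1/(R+k-1)$. By \eqref{eq:vU}, $\|v\|_{R+2k-1}\lesssim y$. Interpolating $H^k$ between $H^1$ and $H^{R+2k-1}$, we get from Lemma~\ref{lem:korn} that
\[
 \Gamma\gtrsim\|v\|_1^2/a^2\gtrsim(a/y)^{(2k-2)\nu}.
\]
Interpolation between $H^k$ and $H^{R+2k-1}$ then gives
\begin{equation}\label{eq:Gamma}
 \|v\|_{R+1}\lesssim\Gamma y,\qquad \|v\|_R\lesssim\Gamma a^\nu y^{1-\nu}.
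\end{equation}

Next we estimate $y$. The operator $\cB^*\Lambda^{2R}-\Lambda^{2R}\cB^*$ has order $2R$, and $\cB^*U=Av-Q$. So \eqref{eq:vU} gives
\[
 \ip{\cB v}U_R\ge\|v\|_{R+k}^2-C\big(\|v\|_R+\ep_1\|v\|_{R+1}\big)y .
\]
With \eqref{eq:KP} we find $\dot y\lesssim(1+y)\|v\|_R+\ep_1\|v\|_{R+1}$. By \eqref{eq:Gamma} this implies
\[
 \tfrac d{dt}y^\nu\le C\Gamma a^\nu+C\big(\ep_1\Gamma+\|v\|_R\big)y^\nu .
\]
Now $\int_0^t\Gamma\,d\tau=\log(a_0/a)$ and $\int_0^t\Gamma a^\nu d\tau\le a_0^\nu/\nu$. Gr\"onwall's lemma gives $y\lesssim\ep\,(a_0/a)^{C\ep_1}$. Fix $\ep_1$ so small that this exponent is at most $\nu/2$. Then \eqref{eq:Gamma} yields
\[
 \int_0^t\|v\|_R\,d\tau\lesssim\ep\int_0^t\Gamma\,(a/a_0)^{\nu/2}d\tau\le\frac{2\ep}\nu .
\]
For small $\ep$ the left side is below $\ep_1/2$, so the bound holds on all of $[0,T_*)$. Since $\|v\|_{R+1}\lesssim y$, we also have $\dot y\lesssim(1+\|v\|_R)y$. Thus $T_*=\infty$ by Lemma~\ref{lem:cont}, and $\vp(t)$ converges in $\cD^R(M)$ by \eqref{eq:BV}. Consequently $U(t)$ converges in $C^1$ and $Av(t)$ converges uniformly. The latter limit is zero because $\|v\|_R$ is integrable. So the limit of $\vp(t)$ is a critical point of $E$.

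For the last assertion, divide $E$ by $\sigma$ and rescale time. This gives the flow with $\sigma=1$ for the images $I_0/\sqrt\sigma$ and $I_1/\sqrt\sigma$. If there are no nonzero Killing fields, then $\|v\|_1\lesssim\|\cL_vg\|_0$, so all the constants above are uniform for $\sigma\ge1$. For $\vp_0=\mathrm{id}$ we have $\ep=\sigma^{-1/2}\|I_0-I_1\|_R$, which tends to zero as $\sigma\to\infty$.
\end{proof}

\end{document}
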